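\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\bc}{\mathbb C}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lh}{\mathfrak h}
\newcommand{\Ln}{\mathfrak n}
\newcommand{\Lp}{\mathfrak p}
\newcommand{\Ll}{\mathfrak l}
\newcommand{\Lsl}{\mathfrak{sl}}
\newcommand{\Lhg}{\widehat{\mathfrak g}}
\newcommand{\Lhh}{\widehat{\mathfrak h}}
\newcommand{\Lhb}{\widehat{\mathfrak b}}
\newcommand{\Lhn}{\widehat{\mathfrak n}}
\newcommand{\Lgc}{\mathcal C\mathfrak g}
\newcommand{\hlam}{\widehat\lambda}
\newcommand{\waff}{W^{\rm aff}}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
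\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\renewcommand{\qedsymbol}{$\bullet$}

\begin{document}
\title{Weyl modules, Demazure modules and Joseph functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Fourier and Littelmann that the
Weyl modules for a current algebra of type {\tt ADE} are Demazure modules of
level one. It uses no presentation of Demazure modules, and no character or
dimension formula for either family of modules. It consists of two maximality
arguments for Joseph's functors, one at level zero and one at level one.
\end{abstract}
\tableofcontents

\section{Introduction}
Let $\Lg$ be a simple complex Lie algebra and $\Lgc=\Lg\otimes\bc[t]$ its
current algebra. Suppose that $\Lg$ is simply laced. A dominant weight $\lam$
then determines two finite dimensional $\Lgc$-modules. The Weyl module $W(\lam)$
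is defined by generators and relations \cite{CP,CL}. The Demazure module
$D(1,\lam)$ is defined as a subspace of a level one representation of the affine
Kac--Moody algebra $\Lhg$. The first maps onto the second, and the problem is to
show that nothing is lost. This note gives a new proof of the main theorem
of \cite{FL}.
\vskip 5pt\noindent
{\bf Theorem A} (Fourier--Littelmann).
{\it If $\Lg$ is of type {\tt A}, {\tt D} or {\tt E}, then
$W(\lam)\simeq D(1,\lam)$ as $\Lgc$-modules for every dominant weight $\lam$.}

\begin{rem}
The case of $\Lsl_2$ goes back to Chari and Pressley \cite{CP}, and that of
$\Lsl_n$ to Chari and Loktev \cite{CL}. The proof in \cite{FL} starts from the
presentation of Demazure modules due to Joseph, Polo and Mathieu \cite{J,P,M},
and verifies its relations in $W(\lam)$ by a dimension count for $\Lsl_2$.
Chari and Venkatesh \cite{CV} replaced this count by a computation with
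Garland's identity (see also \cite{KV}). Theirs is the simplest proof we know
of, but it starts from the same presentation. That is where the difficulty
lies: the presentation rests on the Demazure character formula, which is proved
by means of the geometry of Schubert varieties or of crystal bases
\cite{Ku,M,Kas}.
\end{rem}

We use none of this. Our tools are the PBW theorem, the representation theory
of $\Lsl_2$, the finite dimensionality of $W(\lam)$, and the textbook facts on
$\Lhg$ listed in section~\ref{affine}. The key step is the following property of
$W(\lam)$, which it must have if it is to embed in a representation of level one.
Here $\Theta$ is the highest root.
\vskip 5pt\noindent
{\bf Proposition.}
{\it For $j\ge1$, the operator $(x_{-\Theta}\otimes t)^j$ is injective on the
eigenspace of $\Theta^\vee$ in $W(\lam)$ for the eigenvalue $j+1$.}
\vskip 5pt
To prove it we work at level {\it zero}. Joseph's functor $\cD_i$ changes the
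dimension of a module by the trace of $\al_i^\vee$ plus a nonnegative error term.
A positive combination of the $\al_i^\vee$ is the central element, whose trace is
zero. So for a cyclic module of largest possible dimension all the error terms
vanish, and this is the proposition. We then pass to level one and consider a
weight of largest norm in a kernel. The proposition lets us make this weight
dominant, and a vector of such a weight survives all the functors $\cD_i$. But in
the limit these functors produce an irreducible $\Lhg$-module, in which no kernel
is left.

\begin{rem}
The functors $\cD_i$ are those of \cite{J}, and Lemma~\ref{garland} is a special
case of Garland's identity \cite{G}, used as in \cite{CP,CV}. Ordering weights by
their length is an idea of van der Kallen \cite{vdK}, and integrable modules
appear as limits of induced modules in \cite{Ku,M}. The level zero modules of
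section~\ref{levelzero} are quotients of the generalized Weyl modules of Feigin
and Makedonskyi \cite{FM}. The dimensions of the latter, and the behaviour of
their global versions under Demazure operators, were found by other methods in
\cite{FM,Kato}. To our knowledge the trace argument, and the deduction of
Theorem~A from it, are new. We do not treat the results of \cite{FL} on
Kirillov--Reshetikhin modules, fusion products and crystals.
\end{rem}

Section~\ref{basics} introduces the modules and the functors. The proposition is
proved in section~\ref{levelzero}, and Theorem~A in section~\ref{levelone}
(see Theorem~\ref{main}).

\section{Notation and basic facts}\label{basics}
\subsection{The affine Kac--Moody algebra}\label{affine}
Let $\Lg=\Ln^-\oplus\Lh\oplus\Ln^+$ be simply laced, with root system $\Phi$,
simple roots $\al_1,\dots,\al_n$, weight lattice $P$, dominant weights $P^+$,
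Weyl group $W$ and longest element $w_0$. Choose root vectors with
$[x_\al,x_{-\al}]=\al^\vee$. We write $xt^s$ for $x\otimes t^s$ and
$\mathfrak a[t]$ for $\mathfrak a\otimes\bc[t]$. In
$\Lhg=\Lg\otimes\bc[t,t^{-1}]\oplus\bc K\oplus\bc d$ we have the subalgebras
\[
\Lhh=\Lh\oplus\bc K\oplus\bc d,\qquad \Lhn=\Ln^+\oplus t\Lg[t],\qquad
\Lhb=\Lhh\oplus\Lhn .
\]
The additional simple root is $\al_0=\delta-\Theta$, the Chevalley generators are
$e_i,f_i$ ($0\le i\le n$), and the Weyl group is $\waff$. Recall that
$\al_0^\vee=K-\Theta^\vee$, so that $K=\sum_{i=0}^na_i\al_i^\vee$ with all $a_i>0$.

A {\it weight} of level $\ell$ is an element
$\mu=\bar\mu+\ell\Lam_0+c\delta$ of $\Lhh^*$ with $\bar\mu\in P$ and
$c\in\mathbb Q$. Its {\it norm} is $N(\mu)=(\mu,\mu)=(\bar\mu,\bar\mu)+2\ell c$.
The invariant form is normalized so that every real root $\gamma=\al+s\delta$ has
norm $2$. Thus $\mu(\gamma^\vee)=(\mu,\gamma)=(\bar\mu,\al)+\ell s$, and
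\begin{equation}\label{norm}
N(\mu+j\gamma)=N(\mu)+2j\bigl(j+(\mu,\gamma)\bigr).
\end{equation}
We put $x_\gamma=x_\al t^s$. For $\beta$ in the root lattice, the translation
$t_\beta\in\waff$ sends $\mu$ to
$\mu+\ell\beta-\bigl((\mu,\beta)+\frac\ell2(\beta,\beta)\bigr)\delta$.

On an integrable $\Lhg$-module the subalgebra $\Lsl_2$ of every real root acts
locally finitely, and $\waff$ lifts to operators which permute the weight spaces
and, by conjugation, the root spaces \cite[\S3.8]{Kac}. Let $V(\Lam)$ be the
irreducible module of dominant highest weight $\Lam$. We need three more facts
from \cite{Kac} (Theorem~9.11, Corollary~10.4 and Proposition~11.4):
\begin{itemize}
\item[(K1)] $\Lhg$ is defined by the Chevalley--Serre relations among $\Lhh$,
the $e_i$ and the $f_i$.
\item[(K2)] An integrable highest weight module is irreducible.
\item[(K3)] Every weight of $V(\Lam)$ has norm at most $N(\Lam)$.
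\end{itemize}

\subsection{Weyl modules and Demazure modules}
Let $\lam\in P^+$. The {\it Weyl module} $W(\lam)$ is the $\Lgc$-module with one
generator $v_\lam^+$ and the relations
\[
\Ln^+[t]\,v_\lam^+=0,\qquad t\Lh[t]\,v_\lam^+=0,\qquad
hv_\lam^+=\lam(h)v_\lam^+,\qquad f_i^{(\lam,\al_i)+1}v_\lam^+=0
\]
for $h\in\Lh$ and $1\le i\le n$. It is graded and finite dimensional
\cite{CP}, \cite[Theorem~1.2.2]{CL}. A lift of $w_0$ carries $v_\lam^+$ to a
generator $v_\lam^-$ with defining relations
\begin{equation}\label{lowest}
\Ln^-[t]\,v_\lam^-=0,\quad t\Lh[t]\,v_\lam^-=0,\quad
hv_\lam^-=(w_0\lam)(h)v_\lam^-,\quad e_i^{1-(w_0\lam,\al_i)}v_\lam^-=0.
\end{equation}
In particular $W(\lam)=U(\Lhn)v_\lam^-$.

Let $\hlam=\lam+\Lam_0-\frac12(\lam,\lam)\delta$. This is the only weight of level
one and norm zero with finite part $\lam$. Using the grading, we make $W(\lam)$ a
module for $\Lgc+\Lhh$ in two ways. We write $W_0(\lam)$ if $v_\lam^+$ is given
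the weight $\lam$ of level zero, and $W_1(\lam)$ if it is given the weight $\hlam$.

Let $\Lam$ be the dominant weight in $\waff\hlam$. The {\it Demazure module} is
\[
D(1,\lam)=U(\Lhb)\,V(\Lam)_{w_0\hlam}\subset V(\Lam).
\]
(In \cite{FL} the weights are taken modulo $\delta$, which makes no difference to
the action of $\Lgc$.) By (K3) the weights of $V(\Lam)$ have norm $\le0$. By
\eqref{norm}, and since $N(\hlam+s\delta)=2s$, a vector spanning the line
$V(\Lam)_{\hlam}$ satisfies the relations of $v_\lam^+$. We obtain a map of
$(\Lgc+\Lhh)$-modules
\[
\phi_\lam:W_1(\lam)\longrightarrow V(\Lam),\qquad
\im\phi_\lam=U(\Lhb)\,\phi_\lam(v_\lam^-)=D(1,\lam).
\]
Our task is to prove that $\phi_\lam$ is injective.

\begin{lem}\label{garland}
Let $\al\in\Phi$ and $a,k\ge0$. Let $v$ be a vector in a representation of $\Lgc$
(or only of $\Lhn$, if $a\ge1$) which is killed by $x_\al t$, by $t\Lh[t]$ and by
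$(x_{-\al}t^a)^{k+1}$. Then $(x_{-\al}t^s)v=0$ for all $s\ge(k+1)a+k$.
\end{lem}
\begin{proof}
The elements $y_s=x_{-\al}t^s$ commute, and moving $x_\al t$ to the right gives
\[
(x_\al t)\,y_{s_1}\cdots y_{s_r}v
=-2\sum_{p<q}y_{s_p+s_q+1}\prod_{j\ne p,q}y_{s_j}\,v .
\]
Applied $k$ times, this turns $y_a^{k+1}v=0$ into a nonzero multiple of
$y_{(k+1)a+k}v$. Now use $(\al^\vee t)y_sv=-2y_{s+1}v$.
\end{proof}

\subsection{Joseph functors}
From now on a {\it module}, without further qualification, is a finite
dimensional $\Lhb$-module which is a sum of weight spaces of one level. Fix
$i\in\{0,\dots,n\}$ and put $\Lp_i=\Lhb+\bc f_i$ and
$\Ll_i=\Lhh+\bc e_i+\bc f_i$. If $k=(\nu,\al_i)\ge0$, let $L_\nu$ be the simple
$\Ll_i$-module of highest weight $\nu$, of dimension $k+1$, and for a module $M$
consider
\[
E_\nu=e_i^{k+1}:M_{s_i\nu-\al_i}\longrightarrow M_\nu .
\]

Let $Y=U(\Lp_i)\otimes_{U(\Lhb)}M$, and let $Y'$ be the common kernel of all
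$\Ll_i$-maps $\psi:Y\to L$ into finite dimensional weight modules for $\Ll_i$.
Then $Y'$ is $\Lp_i$-stable. Indeed, $\Lp_i$ is a union of finite dimensional
$\Ll_i$-submodules $F$, and $z\mapsto(y\mapsto\psi(yz))$ is an $\Ll_i$-map
$Y\to\Hom(F,L)$, so it kills $Y'$. We define
\[
\cD_iM=Y/Y'.
\]
The image of the natural map $M\to\cD_iM$ generates $\cD_iM$ over $\Lp_i$. Every
$\Lhb$-map from $M$ to an integrable $\Lhg$-module induces a $\Lp_i$-map on
$\cD_iM$.

\begin{lem}\label{joseph}
With sums over all $\nu$ such that $(\nu,\al_i)\ge0$, the following hold.
\begin{itemize}
\item[\rm(a)] As an $\Ll_i$-module,
$\cD_iM\simeq\bigoplus_\nu L_\nu\otimes\coker E_\nu$. A vector of $M_\nu$ whose
image in $\cD_iM$ is zero lies in $\im E_\nu$.
\item[\rm(b)] The largest norm of a weight does not increase from $M$ to $\cD_iM$.
\item[\rm(c)] $\dim\cD_iM=\dim M+\tr(\al_i^\vee|M)
+\sum_\nu\bigl((\nu,\al_i)+1\bigr)\dim\ker E_\nu$.
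\end{itemize}
\end{lem}
\begin{proof}
By PBW, the $\Ll_i$-maps $Y\to L_\nu$ correspond to the weight preserving maps
$M\to L_\nu$ which commute with $e_i$. For $0\le j\le k$, the operator $e_i^j$
identifies the line of weight $\nu-j\al_i$ in $L_\nu$ with the highest weight
line. So such a map is determined by a linear form on $M_\nu$, and the only
condition on this form is that it vanish on $e_i^{k+1}M_{\nu-(k+1)\al_i}=\im E_\nu$.
Hence $\Hom_{\Ll_i}(Y,L_\nu)=(\coker E_\nu)^*$, and (a) follows by complete
reducibility. Part (b) holds because the weights of $L_\nu$ have norm
$\le N(\nu)$, by \eqref{norm}. For (c), insert
\[
\dim\coker E_\nu=\dim M_\nu-\dim M_{s_i\nu-\al_i}+\dim\ker E_\nu
\]
into (a). The function $\eta\mapsto(\eta,\al_i)+1$ equals $k+1$ at $\nu$, equals
$-(k+1)$ at $s_i\nu-\al_i$, and vanishes at the weights of neither form. So the
first two terms contribute
$\sum_\eta((\eta,\al_i)+1)\dim M_\eta=\tr(\al_i^\vee|M)+\dim M$.
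\end{proof}

\section{Comparing the modules}
\subsection{Quotients of Weyl modules}
\begin{defn}
A module $M$ is {\it of type $\mu$} if all its weights have norm $\le N(\mu)$ and
$M=U(\Lhb)v$ for a vector $v\in M_\mu$ with $t\Lh[t]\,v=0$. We allow $M=0$.
\end{defn}
For such a generator and a positive real root $\gamma$, formula \eqref{norm} gives
\begin{equation}\label{rel}
x_\gamma^{k+1}v=0,\qquad k=\max\{0,-(\mu,\gamma)\}.
\end{equation}
For example, $W_0(\lam)$ is of type $w_0\lam$, since its $\Lh$-weights form a
$W$-stable set of weights $\le\lam$.

\begin{lem}\label{type}
Let $M$ be of type $\mu$ and of level $0$ or $1$, with generator $v$.
\begin{itemize}
\item[\rm(a)] $\cD_iM$ is of type $s_i\mu$ if $(\mu,\al_i)\ge0$, and of type $\mu$
otherwise. In particular, by applying functors among $\cD_1,\dots,\cD_n$ we can
make $\bar\mu$ antidominant.
\item[\rm(b)] If $\bar\mu=w_0\lam$ with $\lam\in P^+$, there is a surjection of
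$\Lhn$-modules $W(\lam)\to M$ which sends $v_\lam^-$ to $v$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The bound on the norms is Lemma~\ref{joseph}(b). Denote the image of $v$ in
$\cD_iM$ again by $v$. If $(\mu,\al_i)<0$, then $f_iv=0$ by \eqref{norm}, and we
put $v'=v$. Otherwise $e_iv=0$, and we let $v'$ be the image of $v$ under the lift
$\exp(f_i)\exp(-e_i)\exp(f_i)$ of $s_i$. Then $f_iv'=0$, and $t\Lh[t]\,v'=0$
because $s_i$ fixes $\delta$. In both cases
$\cD_iM=U(\Lp_i)v'=U(\Lhb)\bc[f_i]v'=U(\Lhb)v'$.

(b) Let $Z$ be the $\Lgc$-module defined by the first three relations in
\eqref{lowest}. By PBW it is the quotient of $U(\Lhn)$ by the left ideal generated
by $t\Ln^-[t]+t\Lh[t]$. The vectors $e_i^{1-(w_0\lam,\al_i)}v_\lam^-\in Z$ are
$\Lh$-eigenvectors killed by $\Ln^-$, so they generate the same submodule over
$\Lhn$ as over $\Lgc=\Lhn\oplus\Lh\oplus\Ln^-$. Thus $W(\lam)$ is defined over
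$\Lhn$ by the vanishing of these vectors and of $(t\Ln^-[t]+t\Lh[t])v_\lam^-$.
The same relations hold for $v$, by the definition of type $\mu$ and \eqref{rel}.
\end{proof}

\subsection{The level zero case}\label{levelzero}
Since $\al_0^\vee$ acts on $W_1(\lam)$ as $1-\Theta^\vee$, the case $i=0$ of the
next statement is the proposition of the introduction.

\begin{prop}\label{inj}
Let $0\le i\le n$ and $j=-(\nu,\al_i)>0$. Then $e_i^j$ is injective on
$W_1(\lam)_\nu$.
\end{prop}
\begin{proof}
For $i\ge1$ this is $\Lsl_2$-theory. For $i=0$, consider the class $\mathcal E$ of
all modules of level zero which are of type $\mu$ for some $\mu$ with
$\bar\mu\in W\lam$. It contains $W_0(\lam)$, and by Lemma~\ref{type}(a) it is
stable under $\cD_0,\dots,\cD_n$.

The dimensions in $\mathcal E$ are bounded. To see this, choose an integer $m$
with $|(\eta,\al)|\le m$ for all $\al\in\Phi$ and all $\eta\in P$ of norm
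$\le(\lam,\lam)$. Let $M\in\mathcal E$ have type $\mu$ and generator $v$. Then
$x_\gamma^{m+1}=0$ on $M$ for every positive real root $\gamma$. If
$(\mu,\al)\ge0$, then $(x_\al t^s)v=0$ for $s\ge1$ by \eqref{rel}, and so
$(x_{-\al}t^s)v=0$ for $s>2m$ by Lemma~\ref{garland} with $a=1$. Hence all but at
most $(2m+1)|\Phi|$ elements of a basis of root vectors of $\Lhn$ kill $v$, and
the remaining ones are real root vectors. By PBW,
$\dim M\le(m+1)^{(2m+1)|\Phi|}$.

Now let $M\in\mathcal E$ have the largest possible dimension. Write $z_i(M)\ge0$
for the last sum in Lemma~\ref{joseph}(c). Since $K=\sum a_i\al_i^\vee$ acts by
zero, the traces cancel:
\[
0\ \ge\ \sum_{i=0}^na_i(\dim\cD_iM-\dim M)\ =\ \sum_{i=0}^na_iz_i(M)\ \ge\ 0 .
\]
Therefore, for every $i$, we have $z_i(M)=0$, and $\cD_iM$ again has the largest
possible dimension. By Lemma~\ref{type}, some module of this dimension is a
quotient of $W(\lam)$. So $W_0(\lam)$ has the largest possible dimension, and
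$z_0(W_0(\lam))=0$. This means that, for $j\ge1$, the operator $e_0^j$ is injective
on the vectors of $W_0(\lam)$ on which $\al_0^\vee$ acts by $-j-1$. In $W_1(\lam)$
these are the vectors on which $\al_0^\vee$ acts by $-j$.
\end{proof}

\subsection{A limit construction}
A {\it descendant} of $W_1(\lam)$ is a module $M$ obtained from it by a finite,
possibly empty, sequence of functors $\cD_i$. The map $\phi_\lam$ induces a nonzero
$\Lhb$-map $\phi_M:M\to V(\Lam)$, compatible with the maps $M\to\cD_iM$.

\begin{prop}\label{limit}
Let $M^0=W_1(\lam)$ and $M^{p+1}=\cD_iM^p$, where $i\equiv p\bmod(n+1)$. The
induced map from $X=\varinjlim M^p$ to $V(\Lam)$ is injective.
\end{prop}
\begin{proof}
We use the following fact.
\begin{itemize}
\item[$(*)$] A linear map of weight $c\le0$ between locally finite
$\Lsl_2$-modules which commutes with $e$ is zero if $c<0$, and commutes with $f$
if $c=0$.
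\end{itemize}
Indeed, one may assume both modules finite dimensional, and then the map is a
vector of weight $c$ killed by $e$ in a finite dimensional representation.

For each $i$, a cofinal set of the $M^p$ are $\Lp_i$-modules, and the maps between
them commute with $f_i$ by $(*)$. So $X$ is a $\Lp_i$-module, locally finite for
$\Ll_i$. The operators $f_0,\dots,f_n$ on $X$ thus satisfy the required relations
with $\Lhh$ and the $e_j$. For $i\ne j$ and $b=-(\al_i,\al_j)$, the operator
$(\ad f_i)^{b+1}f_j$ commutes with $e_i$ and has weight $-b-2$ for $\al_i^\vee$,
so it vanishes by $(*)$. By (K1), $X$ is an integrable $\Lhg$-module. Again by
$(*)$, the map $W(\lam)\to X$ is $\Lgc$-linear and the nonzero map $X\to V(\Lam)$
is $\Lhg$-linear. By construction the image $v$ of $v_\lam^+$ generates $X$ over
$\Lhg$. It remains to show that $X$ is irreducible.

Let $\al\in\Phi^+$ and $k=(\lam,\al)$. We have $x_{-\al}^{k+1}v=0$ by
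$\Lsl_2$-theory, so Lemma~\ref{garland} with $a=0$ gives $(x_{-\al}t^s)v=0$ for
$s\ge k$. Since $(\hlam,-\al+k\delta)=0$, the vector $v$ is invariant under the
$\Lsl_2$ of this root, so $(x_\al t^{-k})v=0$. Applying $\al^\vee t$ repeatedly, we
get $(x_\al t^s)v=0$ for $s\ge-k$. Together these statements say that
\[
x_\gamma v=0\quad\text{for every real root $\gamma$ with }(\hlam,\gamma)\ge0 .
\]
Write $\hlam=\tau\Lam$ with $\tau\in\waff$. Then $(\hlam,\tau\al_i)\ge0$ for all
$i$, so a lift of $\tau^{-1}$ carries $v$ to a generator of $X$ killed by all the
$e_i$. By (K2), $X$ is irreducible.
\end{proof}

\subsection{The level one case}\label{levelone}
For a descendant $M$ put $R(M)=\ker\phi_M$. Let $r(M)$ be the largest norm of a
weight of $R(M)$, with $r(M)=-\infty$ if $R(M)=0$. These norms are integers, since
the weights differ from $\hlam$ by sums of roots.

\begin{lem}\label{survive}
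Let $\nu$ be a weight of $R(M)$ with $N(\nu)=r(M)$ and $(\nu,\al_i)\ge0$. Then
$R(M)_\nu\to R(\cD_iM)$ is injective. In particular, $\nu$ and $s_i\nu$ are weights
of $R(\cD_iM)$.
\end{lem}
\begin{proof}
Let $k=(\nu,\al_i)$ and suppose that $u\in R(M)_\nu$ maps to zero. By
Lemma~\ref{joseph}(a), $u=e_i^{k+1}u'$ with $u'$ of weight $\nu'=s_i\nu-\al_i$. As
$(\nu',\al_i)=-k-2$, the operator $e_i^{k+1}$ is injective on $V(\Lam)_{\nu'}$, so
$u'\in R(M)$. But $N(\nu')=N(\nu)+2(k+1)>r(M)$. Hence $u'=0$ and $u=0$. Finally,
the weights of the $\Lp_i$-module $R(\cD_iM)$ are permuted by $s_i$.
\end{proof}

Call $\nu\mapsto s_i\nu$ a {\it downward step} if $(\nu,\al_i)\ge0$.

\begin{lem}\label{walk}
From any weight $\nu$ of level one, downward steps lead to a weight whose finite
part is dominant.
\end{lem}
\begin{proof}
Choose $\sigma\in W$ with $\sigma\bar\nu$ dominant. Let $2\rho$ be the sum of the
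positive roots of $\Lg$, and put $\tau=t_{2\rho}\sigma$. The finite part
$\sigma\bar\nu+2\rho$ of $\tau\nu$ is dominant. A reduced word for $\tau$ leads from
$\nu$ to $\tau\nu$ by downward steps provided that $(\nu,\gamma)\ge0$ for every
positive real root $\gamma=\al+s\delta$ with $\tau\gamma<0$. Now $s\ge0$ and
$\tau\gamma=\sigma\al+(s-(\sigma\al,2\rho))\delta$, so $\tau\gamma<0$ forces
$\sigma\al>0$. Then $(\nu,\gamma)=(\sigma\bar\nu,\sigma\al)+s\ge0$.
\end{proof}

\begin{thm}\label{main}
For every $\lam\in P^+$ and every descendant $M$ of $W_1(\lam)$, the map $\phi_M$
is injective. In particular, $\phi_\lam$ is an isomorphism of $\Lgc$-modules from
$W(\lam)$ onto $D(1,\lam)$.
\end{thm}
\begin{proof}
{\it Step 1. If $R(W_1(\lam))\ne0$, then $W_1(\lam)$ has a descendant $M$ with
$r(M)>r(W_1(\lam))$.}

Among the weights of $R(W_1(\lam))$ of largest norm choose $\nu$ maximal for the
usual order. Then $\nu$ is dominant for $\Lhg$: if $(\nu,\al_i)<0$, then by
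Proposition~\ref{inj} the higher weight $s_i\nu$ also occurs in $R(W_1(\lam))$.
Suppose that $r(M)\le N(\nu)$ for all descendants. By Lemma~\ref{survive} and
induction on $p$, a nonzero vector of $R(W_1(\lam))_\nu$ has nonzero image in every
$M^p$, and hence in $X$. Its image in $V(\Lam)$ is zero, which contradicts
Proposition~\ref{limit}.

\smallskip
{\it Step 2. Every descendant of $W_1(\lam)$ is of type $\mu$ for some
$\mu\in\waff\Lam$.}

Let $c$ be the largest norm of a weight of $W_1(\lam)$. If $c>0$, then
$r(W_1(\lam))=c$ by (K3), while $r(M)\le c$ for all descendants by
Lemma~\ref{joseph}(b). This contradicts Step~1. So $c=0$ and $W_1(\lam)$ is of type
$w_0\hlam$. Now apply Lemma~\ref{type}(a).

\smallskip
{\it Step 3. Conclusion.}

Suppose the theorem false. By Step~2 all the numbers $r(M)$ are $\le0$, so we can
choose $M$, among the descendants of {\it all} the $W_1(\lam)$, with $r(M)$ finite
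and as large as possible. Let $\nu$ be a weight of $R(M)$ of norm $r(M)$. If
$(\nu,\al_i)\ge0$, then Lemma~\ref{survive} and the maximality of $r(M)$ allow us
to replace the pair $(M,\nu)$ by $(\cD_iM,s_i\nu)$ or by $(\cD_iM,\nu)$.

By Lemma~\ref{walk}, replacements of the first kind make $\bar\nu$ dominant. After
that, replacements of the second kind are available for all $i\ge1$. By
Lemma~\ref{type}(a) we may thus assume that $M$ is of type $\mu$ with
$\bar\mu=w_0\kappa$, $\kappa\in P^+$. As $\mu$ has level one and norm zero,
$\mu=w_0\widehat\kappa$. So $\phi_M$ and $\phi_\kappa$ take values in the same
$V(\Lam)$, and Lemma~\ref{type}(b) gives a weight preserving surjection
$\pi:W_1(\kappa)\to M$. The nonzero $\Lhb$-maps $\phi_M\circ\pi$ and $\phi_\kappa$
both send the generator $v_\kappa^-$ into the line $V(\Lam)_\mu$, so they are
proportional. Therefore $\pi$ maps $R(W_1(\kappa))$ onto $R(M)$, and
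$r(W_1(\kappa))\ge r(M)$. Step~1, applied to $\kappa$, now contradicts the
maximality of $r(M)$.
\end{proof}

\begin{rem}
The Demazure character formula for $V(\Lam_0)$ is a consequence of the proof
rather than an ingredient. The module $W_1(0)$ is a line of weight $\Lam_0$. If
$\tau=s_{i_1}\cdots s_{i_l}$ is reduced, then $\cD_{i_1}\cdots\cD_{i_l}W_1(0)$ is of
type $\tau\Lam_0$ by Lemma~\ref{type}(a). By Theorem~\ref{main} it is the Demazure
module $U(\Lhb)V(\Lam_0)_{\tau\Lam_0}$. The maps $E_\nu$ are injective on
submodules of $V(\Lam_0)$, so by Lemma~\ref{joseph}(a) each functor $\cD_i$ acts on
their characters as the corresponding Demazure operator.
\end{rem}

\end{document}
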